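\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}

\newtheorem{Theo}{Theorem}
\newtheorem{Lemma}[Theo]{Lemma}
\newtheorem{Prop}[Theo]{Proposition}

\begin{document}
\title{A short proof of the phase transition for the consistent maximal displacement of branching Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider binary branching Brownian motion, and let $\cL_\eps(t)$ be the smallest distance by which a line of descent must fall behind the line $s\mapsto(\sqrt2+\eps)s$ before time $t$. Berestycki, Liu, Mallein and Schweinsberg determined $\cL_\eps(t)$ up to a tight error for $t=O(\eps^{-2})$, and found a phase transition at times of order $\eps^{-3/2}$. We give a short proof of their theorem, by applying the maximum principle to two explicit functions. The proof does not distinguish between time scales. It shows that the same formula holds for all $t$, which they left open, and that the error has uniformly exponential tails.
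\end{abstract}

{\small MSC: Primary 60J80; Secondary 35K57, 60J65

Keywords: Branching Brownian motion, consistent maximal displacement, F-KPP equation}

\section{Introduction}

In branching Brownian motion (BBM), particles follow independent standard Brownian motions, and each of them splits in two at rate $1$. We start from a single particle at $0$. We write $\cN_t$ for the population at time $t$, and $Y_v(s)$ for the position at time $s\le t$ of the ancestor of $v\in\cN_t$.

By a theorem of Bramson \cite{Bramson}, the rightmost particle at time $t$ lags behind $\sqrt2\,t$ by about $\frac{3}{2\sqrt2}\log t$. The lag is much larger if it is measured along a whole trajectory. For $\eps\in[0,1]$, put $\rho=\sqrt2+\eps$ and define the consistent maximal displacement
\[
\cL_\eps(t)=\min_{v\in\cN_t}\ \max_{0\le s\le t}\big(\rho s-Y_v(s)\big).
\]
Fang and Zeitouni \cite{FZ} and Faraud, Hu and Shi \cite{FHS} showed that the analogue of $\cL_0(t)$ for branching random walks grows like $t^{1/3}$. Roberts \cite{Roberts} proved that $\cL_0(t)-ct^{1/3}$ is tight, where $c=(3\pi^2)^{1/3}/\sqrt2$. For fixed $\eps>0$, in contrast, $\cL_\eps(t)$ grows like $\eps t$.

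The crossover was described by Berestycki, Liu, Mallein and Schweinsberg \cite{BLMS}. Set
\[
\omega=2^{-3/4}\pi,\qquad \kappa=\frac{3}{2\sqrt2},\qquad F(y)=y-\omega\arctan(y/\omega),
\]
and for $\eps>0$ let
\[
L^*_\eps(t)=\eps^{-1/2}F^{-1}(\eps^{3/2}t),\qquad \bar L_\eps(t)=L^*_\eps(t)+\kappa\log^+(\eps^{3/2}t).
\]
We also set $\bar L_0(t)=L_0^*(t)=ct^{1/3}$. Theorem 1 of \cite{BLMS} says that $\{\cL_\eps(t_\eps)-\bar L_\eps(t_\eps)\}_{0<\eps<1}$ is tight whenever $\eps^2t_\eps$ is bounded. We give a short proof of the following statement, which contains it.

\begin{Theo}\label{thm1}
There is a constant $C_1$ such that for all $\eps\in[0,1]$, $t\ge0$ and $a\ge0$,
\[
P\big(|\cL_\eps(t)-\bar L_\eps(t)|\ge a\big)\le C_1e^{-a/5}.
\]
In particular, $\{\cL_\eps(t_\eps)-\bar L_\eps(t_\eps)\}_{0<\eps<1}$ is tight for every choice of times $t_\eps\ge0$.
\end{Theo}

The range $t\gg\eps^{-2}$ was left open in \cite{BLMS}. The case $\eps=0$ recovers the tightness proved by Roberts.

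There is an equivalent statement for BBM with absorption, the model of Kesten \cite{Kesten}, whose critical case was analysed further in \cite{BBS,MS}. Under $P_x$, the first particle starts from $x$, and all particles have drift $-\rho$ and die on reaching $0$. Let $\zeta$ be the time at which the last particle dies, with $\zeta=0$ if $x\le0$. Realizing the trajectories as $x+Y_v(s)-\rho s$, we see that
\begin{equation}\label{defu}
u(t,x):=P_x(\zeta>t)=P(\cL_\eps(t)<x).
\end{equation}
Theorem \ref{thm1} therefore gives at once the next result, which contains Theorem 2 of \cite{BLMS}.

\begin{Theo}\label{thm2}
For all $\eps\in[0,1]$, $t\ge0$ and $a\ge0$,
\[
P_{\bar L_\eps(t)-a}(\zeta>t)\le C_1e^{-a/5}\qquad\text{and}\qquad P_{\bar L_\eps(t)+a}(\zeta\le t)\le C_1e^{-a/5}.
\]
\end{Theo}

The one outside fact that we need is the classical link between BBM and the F-KPP equation, which goes back to McKean \cite{McKean}. The function $u$ is continuous on $[0,\infty)^2\setminus\{(0,0)\}$, is $C^{1,2}$ on $(0,\infty)^2$, and for $t,x>0$ satisfies
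\begin{equation}\label{kpp}
u_t=\tfrac12u_{xx}-\rho u_x+u-u^2,\qquad u(t,0)=0,\qquad u(0,x)=1.
\end{equation}
Indeed, let $Q_t$ be the semigroup of Brownian motion with drift $-\rho$ killed at $0$. Conditioning on the first branching time gives $u(t,\cdot)=e^{-t}Q_t1+\int_0^te^{-s}Q_s[(2u-u^2)(t-s,\cdot)]\,ds$. This is the integral form of \eqref{kpp}, and the stated regularity follows from the usual smoothing properties of the heat kernel. Note also from \eqref{defu} that $0\le u\le1$ and that $u$ is nondecreasing in $x$.

\subsection{Main ingredients of the proof}

All constants below, including those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$, are absolute. In particular, they depend on neither $\eps$ nor $t$. Let $L=L(t)$ be the solution of
\begin{equation}\label{ode}
L'=\eps+\frac{\omega^2}{L^2}+\kappa\frac{L'}{L},\qquad L(0)=20.
\end{equation}
Up to a shift of time, this is the auxiliary curve $L_\eps$ of \cite{BLMS}. We check in Lemma \ref{lemclose} that $L=\bar L_\eps+O(1)$. Theorem \ref{thm1} then comes from the following two bounds.

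\begin{Prop}\label{propup}
For all $t\ge0$ and $a\ge0$, we have $u(t,L(t)-a)\lesssim e^{-a}$.
\end{Prop}

\begin{Prop}\label{proplow}
There is a constant $\delta>0$ such that $u(t,L(t))\ge\delta$ for all $t\ge0$.
\end{Prop}

To prove them, we measure distance downwards from $L(t)$. Define
\[
U(t,z)=u(t,L(t)-z),\qquad \lambda(t)=\rho-L'(t),\qquad \cD f=f_t-\tfrac12f_{zz}-\lambda f_z-f.
\]
Then \eqref{kpp} becomes
\begin{equation}\label{eqU}
\cD U=-U^2\qquad\text{for }t>0,\ z<L(t).
\end{equation}
We compare $U$, on $0\le z\le L(t)$, with functions of the form
\begin{equation}\label{defW}
W_k(t,z)=L\sin\Big(\frac{\pi z}{L}\Big)\exp\Big(-\lambda z-\frac{kz^2}{2}\Big),\qquad k=k(t).
\end{equation}
Up to bounded factors, one choice of $k$ gives a supersolution of $\cD f=0$ and another gives a subsolution. The supersolution yields Proposition \ref{propup}. For Proposition \ref{proplow}, we add to the subsolution an explicit term that absorbs the nonlinearity. The sum is increasing at $z=0$ while $U$ is nonincreasing, so the comparison needs no information on the value of $U$ at $z=0$, and gives a lower bound on it. These two comparisons replace the density estimates, the first and second moment estimates and the Galton--Watson coupling of \cite{BLMS}. We use no result from that paper or from the critical case.

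Several of the ideas have been used before. Derrida and Simon \cite{DS} studied \eqref{kpp} non-rigorously, using a sine profile of slowly varying width, and predicted the curve $L^*_\eps$. The PDE formulation is also pointed out in \cite{BLMS}. Comparison with a linear Dirichlet problem in a moving frame is the method by which Hamel, Nolen, Roquejoffre and Ryzhik \cite{HNRR} reproved Bramson's theorem. The Gaussian factor in \eqref{defW}, with $k=L'/L$, is the standard way of handling an interval of varying length; see \cite{Novikov,Roberts,MS} for its probabilistic form, which is used in \cite{BLMS}, and Allwright \cite{Allwright} for its analytic form. Correcting a linear solution by a faster exponential is a classical way of building F-KPP subsolutions. Finally, we pass from Proposition \ref{proplow} to a tail bound by a standard branching argument, in the spirit of Dekking and Host \cite{DH}.

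\subsection{Heuristic derivation of $L(\cdot)$}

This subsection is only motivation. If $L(t)$ is the position of the front, then $U$ should stay of order one near $z=0$, and should nearly solve $\cD U=0$ further down. The function $W_{L'/L}$ has slope $\pi$ at $z=0$ at all times. If we neglect $L''$, then $\cD$ multiplies this function by
\[
\frac{\lambda^2}{2}-1+\frac{\pi^2}{2L^2}+\frac{3L'}{2L}.
\]
Setting this quantity to zero, and using $\lambda^2/2-1\approx-\sqrt2(L'-\eps)$, we arrive at \eqref{ode}. The terms $\eps$ and $\omega^2/L^2$ in \eqref{ode} balance when $L\asymp\eps^{-1/2}$, that is, when $t\asymp\eps^{-3/2}$. This is the phase transition. The last term of \eqref{ode} produces the logarithm in $\bar L_\eps$.

\subsection{Organization of the paper}

Section \ref{seccurve} contains two calculus lemmas on $L$. The comparison functions are built in Section \ref{secbar}. In Section \ref{secproofs} we prove the two propositions and then Theorem \ref{thm1}.

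\section{Properties of $L(t)$}\label{seccurve}

Let $p(y)=y^2/(\omega^2+\eps y^2)$ and write $L^*=L^*_\eps(t)$. Separating variables in \eqref{ode}, and using $F'(y)=y^2/(\omega^2+y^2)$ and $c^3=3\omega^2$, we get
\begin{equation}\label{implicit}
\int_{20}^{L}p(y)\Big(1-\frac{\kappa}{y}\Big)\,dy=t=\int_0^{L^*}p(y)\,dy.
\end{equation}
In particular, $L$ is well defined, smooth and increasing on $[0,\infty)$. Put
\[
\eta=L'-\eps=\frac{\omega^2}{L^2}+\kappa\frac{L'}{L},\qquad\text{so that}\qquad\lambda=\sqrt2-\eta.
\]

\begin{Lemma}\label{lemode}
For all $t\ge0$,
\[
\frac43\le\lambda\le\sqrt2,\qquad \eta^2\lesssim\frac{L'}{L^2},\qquad -\frac{3\eta L'}{L}\le L''\le0.
\]
\end{Lemma}

\begin{proof}
We have $L'=(\eps+\omega^2/L^2)/(1-\kappa/L)$ with $L\ge20$, $1<\omega^2<4$ and $\kappa<1.1$. Hence $L^{-2}\le L'\le1.1$. It follows that $0<\eta<0.08<\sqrt2-4/3$, and that $\eta^2\lesssim L^{-4}+(L'/L)^2\lesssim L'/L^2$. Differentiating \eqref{ode} gives
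\[
\Big(1-\frac\kappa L\Big)L''=-\frac{L'}{L}\Big(\frac{2\omega^2}{L^2}+\kappa\frac{L'}{L}\Big).
\]
The last bracket lies between $0$ and $2\eta$, and $1-\kappa/L\ge2/3$.
\end{proof}

The next lemma is the counterpart of Lemma 6 in \cite{BLMS}.

\begin{Lemma}\label{lemclose}
For all $t\ge0$, we have $L(t)=\bar L_\eps(t)+O(1)$.
\end{Lemma}

\begin{proof}
By \eqref{implicit}, $\int_{L^*}^Lp(y)\,dy=\int_0^{20}p(y)\,dy+\kappa\int_{20}^Lp(y)y^{-1}dy$. Thus $\Delta:=L-L^*$ is positive. As $p(L)\ge1/2$, we also get
\[
H:=\int_{L^*}^L\frac{p(y)}{p(L)}\,dy=\frac{\kappa}{p(L)}\int_0^L\frac{y\,dy}{\omega^2+\eps y^2}+O(1).
\]
With $r=\eps L^2/\omega^2$, the main term equals $\frac\kappa2(1+\frac1r)\log(1+r)$, to be read as $\frac\kappa2$ when $r=0$. Therefore
\[
H=\kappa\log(1+\sqrt\eps L)+O(1)=O(\log L).
\]
For $0\le y\le L$ we have $(y/L)^2\le p(y)/p(L)\le1$. Integrating over $[L^*,L]$ gives
\[
\Delta\ge H\ge\frac{L^3-(L-\Delta)^3}{3L^2}\ge\max\Big\{\frac\Delta3,\ \Delta-\frac{\Delta^2}{L}\Big\}.
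\]
Hence $0\le\Delta-H\le9H^2/L=O(1)$, and so $\Delta=\kappa\log(1+\sqrt\eps L)+O(1)$. In particular, $L^*\le L\le2L^*+O(1)$. Since $0\le y-F(y)\le\omega\pi/2$, we have $\sqrt\eps L^*=\eps^{3/2}t+O(1)$. Thus $1+\sqrt\eps L\asymp1+\eps^{3/2}t$, and $\Delta=\kappa\log^+(\eps^{3/2}t)+O(1)$.
\end{proof}

\section{Supersolutions and subsolutions}\label{secbar}

Throughout this section, $t\ge0$ and $0<z<L(t)$.

\subsection{The linear equation}

\begin{Lemma}\label{lemlin}
Let $k_-=L'/L$ and $k_+=L'/(L+\sqrt L)$. There is a smooth function $b(t)$ with $1\lesssim b\le1$ such that $W^-=W_{k_-}/b$ and $W^+=b\,W_{k_+}$ satisfy
\[
\cD W^-\le0\le\cD W^+.
\]
\end{Lemma}

\begin{proof}
Write $W_k=e^gS$, where $g=\log L-\lambda z-kz^2/2$, $S=\sin\theta$ and $\theta=\pi z/L$. Then
\[
\frac{\cD W_k}{W_k}=g_t-\frac{g_{zz}}{2}-\frac{(g_z+\lambda)^2}{2}+\frac{\lambda^2}{2}-1+\frac{S_t-(g_z+\lambda)S_z-\frac12S_{zz}}{S}.
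\]
The derivatives are given by
\begin{gather*}
g_t=\frac{L'}{L}+L''z-\frac{k'z^2}{2},\qquad g_z+\lambda=-kz,\qquad g_{zz}=-k,\\
\frac{S_t}{S}=-\frac{L'}{L}\theta\cot\theta,\qquad \frac{zS_z}{S}=\theta\cot\theta,\qquad \frac{S_{zz}}{S}=-\frac{\pi^2}{L^2}.
\end{gather*}
Moreover, $\frac{\lambda^2}{2}-1=\frac{\eta^2}{2}-\sqrt2\eta=\frac{\eta^2}{2}-\frac{\pi^2}{2L^2}-\frac{3L'}{2L}$. Substituting, we obtain the identity
\begin{equation}\label{key}
\frac{\cD W_k}{W_k}=\frac{\eta^2}{2}-\Big(\frac{L'}{L}-k\Big)\Big(\frac12+\theta\cot\theta\Big)+L''z-(k'+k^2)\frac{z^2}{2}.
\end{equation}

For $k=k_-$, we have $k'+k^2=L''/L$. By \eqref{key} and Lemma \ref{lemode},
\begin{equation}\label{minus}
\frac{\cD W_k}{W_k}=\frac{\eta^2}{2}+L''z\Big(1-\frac{z}{2L}\Big)\le\frac{\eta^2}{2}.
\end{equation}
For $k=k_+$, Lemma \ref{lemode} and $L\ge20$ give
\[
0\le\frac{L'}{L}-k\le\frac{L'}{L^{3/2}},\qquad L''\ge-4\eta k,\qquad k'+k^2=\frac{L''}{L+\sqrt L}-\frac{k^2}{2\sqrt L}\le-\frac{k^2}{2\sqrt L}.
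\]
Using $\theta\cot\theta\le1$ in \eqref{key}, and then minimizing over $kz$, we get
\begin{equation}\label{plus}
\frac{\cD W_k}{W_k}\ge-\frac{3L'}{2L^{3/2}}-4\eta kz+\frac{(kz)^2}{4\sqrt L}\ge-\frac{3L'}{2L^{3/2}}-16\eta^2\sqrt L.
\end{equation}
Since $\eta^2\lesssim L'/L^2$, the right-hand sides of \eqref{minus} and \eqref{plus} are at most $C_2L'/L^{3/2}$ in absolute value, for some constant $C_2$. The function $b=\exp(-2C_2/\sqrt L)$ satisfies $b'/b=C_2L'/L^{3/2}$, so it has the required properties.
\end{proof}

Because $\sin(\pi y)\le2\pi y(1-y)$ on $[0,1]$, $\lambda\ge4/3$ and $k_\pm>0$, we also have
\begin{equation}\label{size}
0\le W^\pm\lesssim z\Big(1-\frac zL\Big)e^{-4z/3}.
\end{equation}

\subsection{The nonlinear equation}

\begin{Lemma}\label{lemsub}
Let $\psi=(1-z/L)e^{-5z/2}$. There is a constant $\delta\in(0,1)$ such that the function $V=\delta(W^-+\psi)$ satisfies
\[
\cD V\le-V^2,\qquad 0\le V\le1,\qquad V(t,L(t))=0,\qquad V(t,0)=\delta,\qquad V_z(t,0)>0.
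\]
\end{Lemma}

\begin{proof}
Differentiation gives
\[
\cD\psi=-\Big(\frac{33}{8}-\frac{5\lambda}{2}\Big)\psi+\Big(\frac{zL'}{L}+\lambda-\frac52\Big)\frac{e^{-5z/2}}{L}.
\]
The first bracket exceeds $1/2$ because $\lambda\le\sqrt2$. The second is at most $\rho-5/2<0$. Hence $\cD\psi\le-\psi/2$, and $\cD V\le-\delta\psi/2$ by Lemma \ref{lemlin}. By \eqref{size} and $8/3>5/2$, we have $(W^-+\psi)^2\lesssim\psi$. So $V^2\le\delta\psi/2\le1$ if $\delta$ is a small enough constant, which proves the first two claims. The boundary values are clear, and $V_z(t,0)=\delta(\pi/b-5/2-1/L)>0$.
\end{proof}

\section{Proofs of main results}\label{secproofs}

We use the maximum principle in its simplest form. Fix an arbitrary $T>0$, and for $j\in\{0,1\}$ let
\[
\Omega_j=\{(t,z):0\le t\le T,\ j\le z\le L(t)-j\}.
\]
Call a point of $\Omega_j$ \emph{inner} if $t>0$ and $j<z<L(t)-j$. Suppose that $e^{-2t}f$ attains a positive maximum over $\Omega_j$ at an inner point near which $f$ is $C^{1,2}$. At that point $f_t\ge2f$, $f_z=0$ and $f_{zz}\le0$, so that
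\begin{equation}\label{mp}
\cD f\ge f>0.
\end{equation}

\subsection{Proofs of Propositions \ref{propup} and \ref{proplow}}

\begin{proof}[Proof of Proposition \ref{propup}]
On $\Omega_1$ we have $L\sin(\pi z/L)\ge2$, $\lambda\le\sqrt2$ and $k_+\le1$. On its sides $t=0$ and $z=1$ we also have $z\le19$. So there is a constant $A$ such that $AW^+\ge2$ on these two sides. Let
\[
f(t,z)=U(t,z+1)-AW^+(t,z).
\]
Then $f\le0$ on these two sides, and also on the side $z=L(t)-1$, where $U(t,z+1)=0$. The function $f$ is continuous on $\Omega_1$ except at the corner $(0,19)$, near which it is negative. If $f$ were positive somewhere, $e^{-2t}f$ would therefore attain a positive maximum at an inner point. This contradicts \eqref{mp}, because $\cD f\le0$ by \eqref{eqU} and Lemma \ref{lemlin}.

Thus $f\le0$ on $\Omega_1$. For $2\le a\le L(t)$, it follows from \eqref{size} that $U(t,a)\le AW^+(t,a-1)\lesssim e^{-a}$. For $a<2$ the bound is trivial, and for $a>L(t)$ we have $U(t,a)=0$.
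\end{proof}

\begin{proof}[Proof of Proposition \ref{proplow}]
Let $f=V-U$ on $\Omega_0$, with $V$ as in Lemma \ref{lemsub}. The positive part of $f$ is continuous, since it is at most $V$, and $V$ vanishes at the only discontinuity $(0,20)$ of $U$. Suppose that $f$ is positive somewhere, and consider a point at which $e^{-2t}f$ is maximal.

This point is not on the side $z=L(t)$, where $V=0$. It is not on the rest of the side $t=0$, where $U=1\ge V$. It is not on the side $z=0$, because $V_z(t,0)>0$ and $U$ is nonincreasing in $z$, so that $f(t,z)>f(t,0)$ for small $z>0$. Hence it is an inner point. There $V>U\ge0$, so $\cD f\le U^2-V^2<0$, which contradicts \eqref{mp}.

Thus $U\ge V$ on $\Omega_0$. In particular, $u(t,L(t))=U(t,0)\ge V(t,0)=\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

Proposition \ref{propup} says that $P(\cL_\eps(t)<L(t)-a)\lesssim e^{-a}$. By Lemma \ref{lemclose}, it remains to show that for all $s>0$,
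\begin{equation}\label{tail}
P\big(\cL_\eps(t)\ge L(t)+5s\big)\lesssim e^{-s}.
\end{equation}
Let $R=\max_{v\in\cN_s}\max_{r\le s}(\rho r-Y_v(r))$. For $v\in\cN_s$, let $\cL^v$ be the value of $\cL_\eps(t)$ for the BBM formed by the descendants of $v$, with $(s,Y_v(s))$ taken as the origin of time and space. Since $\cL_\eps$ is nondecreasing in time and $\cL^v\ge0$,
\[
\cL_\eps(t)\le\cL_\eps(s+t)\le R+\min_{v\in\cN_s}\cL^v.
\]
Given the process up to time $s$, the variables $\cL^v$ are independent copies of $\cL_\eps(t)$. By Proposition \ref{proplow}, each is less than $L(t)$ with probability at least $\delta$. The probability in \eqref{tail} is therefore at most
\[
P(R>5s)+E\big[(1-\delta)^{|\cN_s|}\big].
\]
Let $B$ be a standard Brownian motion. As $\rho<3$ and $E|\cN_s|=e^s$, a union bound shows that the first term is at most $e^sP(\max_{r\le s}B_r>2s)\le e^{-s}$. As $P(|\cN_s|=n)=e^{-s}(1-e^{-s})^{n-1}\le e^{-s}$, the second term is at most $e^{-s}/\delta$. This proves \eqref{tail}, and with it Theorems \ref{thm1} and \ref{thm2}. \qed

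\end{document}
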